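\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{defin}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\Gp}{GL_2(\mathbf{A}_f^p)}
\newcommand{\Ql}{\mathbb{Q}_l^{\times}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
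\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Local to global compatibility with arbitrary coefficients]{Local to global compatibility on the eigencurve with arbitrary coefficients $(l\neq p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation of $GL_2(\Q_l)$, $l\neq p$, on the Hecke eigenspace of a cuspidal $p$-adic eigenform with coefficients in any $p$-adic ring over which its Galois representation is absolutely irreducible. The Kirillov model is cut out by an explicit Fitting ideal of the local Galois representation. There is no exceptional set, and no further condition on $p$, the slope or the residual representation. The result applies to non-reduced subspaces of the eigencurve and to its characteristic $p$ boundary.
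\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix primes $l\neq p$ and put $G=GL_2(\Q_l)$. A classical cuspidal eigenform $f$ generates a representation $\pi_{f,l}$ of $G$, which by Carayol's theorem \cite{Ca} is determined by the restriction of the Galois representation $\rho$ of $f$ to the Weil group $W_l$. Paulin \cite{Pa1} studied the same question on the cuspidal eigencurve $\mathcal{E}$ of Coleman and Mazur \cite{CM}. Let $\mathcal{E}^o\subset\mathcal{E}$ be the locus where $\rho$ is absolutely irreducible. Let $\pi_m$ be the Tate normalised local Langlands correspondence, modified so that $\chi\oplus\chi|\cdot|^{-1}$ is sent to the reducible principal series with special subrepresentation. Paulin proved that $\pi_{f,l}\cong\pi_m(\rho|_{W_l})$ outside a discrete subset of $\mathcal{E}^o$. At the exceptional points of a special component $\pi_{f,l}$ is too small. At those of a principal series component he obtained a bound on its constituents.

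The exceptional points have since been related to level raising and lowering by Paulin \cite{Pa2} and Newton \cite{Ne1,Ne2}. When the residual representation is irreducible and satisfies a condition at $p$, Emerton \cite{Em} found $\pi_m$, and its interpolation \cite{EH} over the reduced Hecke algebra, in completed cohomology. Under such hypotheses one can lower the level at points of $\mathcal{E}$ \cite[Proposition 6.3.1]{Ha}, and $R=\T$ theorems give level lowering modulo $p^n$ \cite{DY}. Dotto and Thorne \cite{DT} prove a form of Mazur's principle modulo $p^n$ for residually reducible representations. For unitary eigenvarieties see \cite{JNS}.

In this paper we give one local formula for the whole eigenspace, valid over every coefficient ring. Put $\OO=W(\overline{\mathbb{F}}_p)$. A \emph{coefficient ring} is a ring $A=A_0[1/\varpi]$, where $A_0$ is an $\OO$-algebra, complete and separated for an ideal $\mathfrak{a}\ni p$, and $\varpi\in A_0$ is not a zero divisor ($\varpi=1$ is allowed). Examples are $\Cp$, affinoid $\Cp$-algebras (reduced or not), $\overline{\mathbb{F}}_p((X))$, and the affinoids of the extended eigencurve of \cite{AIP} after extending scalars to $\OO$.

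Let $f$ be a cuspidal $p$-adic modular form over $A$, in the sense of Katz, of tame level $\Gamma_1(Nl^m)$ with $(N,pl)=1$. Assume that $a_1(f)=1$ and that $f$ is an eigenvector for all Hecke operators away from $l$, including $U_p$ and the diamond operators at $p$. Let $\Pi_{f,l}$ be the space of cusp forms over $A$ with the same eigenvalues, of level $\Gamma_1(N)$ away from $l$ and any level at $l$. It is a smooth representation of $G$ containing $\pi_{f,l}$. For $h\in\Pi_{f,l}$ set
$$\phi_h(y)=|y|^{-1}a_1(\diag(y,1)h),\qquad y\in\Ql .$$

Write $w\mapsto[w]\in\Ql$ for the reciprocity map, which sends geometric Frobenius elements to uniformisers. For $\sigma:W_l\to GL_2(A)$, let $I(\sigma)$ be the ideal of the group ring $A[\Ql]$ generated by the entries of the matrices
$$\bigl(\sigma(w)-[w]\bigr)\,\adj\bigl(\sigma(w')-[w']\bigr),\qquad w,w'\in W_l,$$
where $\adj$ is the adjugate. The group ring acts on functions on $\Ql$ by translation. Let $\cK(\sigma)$ be the space of smooth functions $\phi:\Ql\to A$, vanishing for large $|y|$, such that $\theta\phi$ vanishes near $0$ for every $\theta\in I(\sigma)$. In \S5.1 we attach to $\sigma$, by purely local means, a representation $\pi(\sigma)$ of $G$ whose Kirillov model lies in $\cK(\sigma)$. Over $\Cp$ it is $\pi_m(\sigma)$.

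\begin{thmA}
Suppose that the Galois representation $\rho:G_\Q\to GL_2(A)$ of $f$ is absolutely irreducible, in the sense that its image spans $M_2(A)$. Put $\sigma=\rho|_{W_l}$.
\begin{enumerate}
\item There is an isomorphism $\Pi_{f,l}\cong\pi(\sigma)$, and $h\mapsto\phi_h$ is a bijection from $\Pi_{f,l}$ onto $\cK(\sigma)$.
\item If $f$ is overconvergent, then so is every element of $\Pi_{f,l}$.
\end{enumerate}
\end{thmA}

The hypothesis concerns $A$ and not $A_0$, so the residual representation may be reducible. The prime $p=2$ and forms of infinite slope are included. Only traces and determinants are used, so $\rho$ may equally take values in an Azumaya algebra. For $A=\Cp$ we obtain the following, whose second part settles the remaining case of Paulin's theorem and extends it to all of $\mathcal{E}$.

\begin{corB}
Let $f$ be overconvergent over $\Cp$, of any weight and slope, and also an eigenvector for the Hecke operator at $l$. Let $\rho$ be its semisimple Galois representation and put $\sigma_v=\rho|_{W_v}$.
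\begin{enumerate}
\item Suppose $\rho$ is irreducible. The overconvergent cusp forms of all tame levels which share with $f$ the weight, the $U_p$-eigenvalue and almost all Hecke eigenvalues form the representation $\bigotimes'_{v\neq p}\pi_m(\sigma_v)$ of $\Gp$.
\item For any $\rho$ we have $\pi_{f,l}\cong\pi_m(\sigma_l)$, with one exception: $\sigma_l\cong\chi\oplus\chi|\cdot|^{-1}$, $m>0$, and either $\chi$ is ramified or $a_l(f)\neq l\chi(l)$. In that case $\pi_{f,l}$ is the special subrepresentation.
\end{enumerate}
\end{corB}

Theorem A also detects orders of vanishing. Suppose $A$ is a $\Q_p$-algebra, Frobenius acts by $\diag(\alpha,l\alpha)$, and inertia is unipotent with monodromy $\left(\begin{smallmatrix}0&n\\0&0\end{smallmatrix}\right)$. Then the germs at $0$ of the functions $\phi_h$ are exactly
$$a\,\alpha^{\val(y)}+b\,(l\alpha)^{\val(y)}\qquad\text{with } a,b\in A,\ nb=0 .$$
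So a special family becomes old precisely on the scheme-theoretic zero locus of its monodromy. The answer over fields of characteristic $p$ is made explicit in Proposition \ref{fields}. We do not determine the whole eigenspace at reducible points; \S5.4 shows that Theorem A can fail there.

The proof has three steps. In \S2 we prove a level lowering statement for definite quaternionic forms, with an error term that is uniform in the level at $p$. It refines Ribet's comparison of two Shimura curves \cite{Ri2}; the use of an auxiliary prime with non-scalar Frobenius follows Helm \cite{He1}. In \S3 we transfer it to $p$-adic modular forms. Building on Serre's description of the supersingular locus \cite{Se}, we show that the non-ordinary forms are a direct summand of a space of quaternionic forms. The ordinary forms are reached by Artin--Schreier theory. In \S\S4--5 we deduce Theorem A, using Kirillov models over rings \cite{EH,MM} and the integral Bernstein centre \cite{He2,HM}. The relations defining $I(\sigma)$ have the same shape as those defining ordinary pseudorepresentations in \cite{WWE}.

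\section{The Classical Case}

\subsection{Hecke Operators Attached to Galois Elements}
Frobenius elements are geometric and $\epsilon$ is the $p$-adic cyclotomic character. Let $\T$ be the commutative $\Z_p$-algebra freely generated by symbols $T(g)$ and $\Delta(g)^{\pm1}$, $g\in G_\Q$. We extend $T$ linearly to $\T[G_\Q]$.

Consider a Hecke stable lattice in a finite sum of spaces of classical modular forms. By the theorems of Deligne and Chebotarev it has a unique action of $\T$, continuous in $g$, with $T(\Frob_v)=T_v$ and $\Delta(\Frob_v)=vS_v$ for almost all $v$. This action passes to subquotients, limits and extensions of scalars, and all our Hecke modules receive their $\T$-action in this way. By uniqueness, a map commuting with almost all $T_v$ and $S_v$ is $\T$-linear.

A \emph{discriminant} is an element $t=\det(T(g_ig_j))_{1\le i,j\le4}$ with $g_i\in G_\Q$. It acts as zero wherever $T$ is a sum of two characters. The image of a representation $G_\Q\to GL_2(A)$ spans $M_2(A)$ if and only if the values of the discriminants generate the unit ideal. We fix a discriminant $t$, and put $g_i^*=\sum_jc_{ij}g_j$, where $(c_{ij})$ is the adjugate of $(T(g_ig_j))$.

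\begin{lem}\label{matrix}
Let $\T[G_\Q]$ act through a two dimensional representation in characteristic zero, with $T$ acting as its trace. For every $2\times2$ matrix $b$,
$$\sum_ig_i\,b\,g_i^*=t\tr(b),\qquad tb=\sum_i\tr(bg_i^*)\,g_i .$$
\end{lem}
\begin{proof}
If $t\neq0$ then $(g_i)$ and $(t^{-1}g_i^*)$ are dual bases for the trace form. The sums do not depend on the choice of dual bases and can be computed with matrix units. Both identities are polynomial in the entries of the $g_i$, so they hold in general.
\end{proof}

Let $I_l$ be the inertia group at $l$. We use the following ideals of $\T$, where $g\in G_\Q$:
\begin{align*}
\fn&=\bigl(T(g'\tau)-T(g')\ :\ g'\in G_\Q,\ \tau\in I_l\bigr),\\
\fb_g&=\bigl(T(g),\ 1+\epsilon(g)\bigr),\\
\fs_g&=\bigl(T(gg')T(g'')-T(gg'')T(g')\ :\ g',g''\in G_\Q\bigr).
\end{align*}
Thus $\fn$ measures ramification at $l$, and $\fs_g$ measures how far $g$ is from being scalar.

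In \S\S2--3 we fix $N\geq5$ prime to $pl$. For a representation $H$ of $\Gp$, let $H(M)$ be its invariants under $K_1(N)\cap K_0(M)$. With $\eta=\diag(1,l)\in G$ we have the degeneracy map
$$d:H(1)^2\to H(l),\qquad(h_1,h_2)\mapsto h_1+\eta h_2,$$
whose image consists of the \emph{old} vectors. The components of an element of $\ker d$ are fixed by $SL_2(\Q_l)$, since this group is generated by $SL_2(\Z_l)$ and its $\eta$-conjugate. More generally, a \emph{pair} $H$ is any $\T$-linear map $d:H(1)^2\to H(l)$ with $\fn H(1)=0$.

\begin{defin}
Put $Z(H)=H(l)[\fn]/\operatorname{im}d$. The pair $H$ has property $(P_a)$ if $t^a\fs_g$ kills $Z(H)[\fb_g]$ for every $g\in G_\Q$.
\end{defin}

This property passes to direct sums, direct summands and increasing unions.

\begin{lem}\label{sub}
Let $H'\subset H$ be pairs. If $H$ has $(P_a)$ and $t$ kills the kernel of $d$ on $H/H'$, then $H'$ has $(P_{a+1})$.
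\end{lem}
\begin{proof}
If $x\in H(1)^2$ and $d(x)\in H'(l)$, then $tx\in H'(1)^2$. So $t$ kills the kernel of $Z(H')\to Z(H)$.
\end{proof}

\subsection{Quaternionic Forms}
Let $D/\Q$ be the quaternion algebra ramified at $p$ and $\infty$, and let $\OO_D$ be the maximal order of $D\otimes\Q_p$. For a smooth $\Z_p[\OO_D^\times]$-module $\Theta$, let $\cA(\Theta)$ be the space of smooth $\OO_D^\times$-equivariant functions $D^\times\backslash(D\otimes\mathbf{A}_f)^\times\to\Theta$. We use either torsion modules $\Theta$, or the permutation module for which $\cA(\Theta)$ is the space $L$ of $\Z_p$-valued functions invariant under a given open normal subgroup $K_p\subset\OO_D^\times$.

A torsion module $\Theta$ embeds in a sum of copies of $C^\infty(\OO_D^\times,\Q_p/\Z_p)$. Hence $\cA(\Theta)$ embeds in a sum of copies of $\varinjlim_{K_p}L\otimes\Q_p/\Z_p$. By the Jacquet--Langlands correspondence, $\T$ acts on all these spaces.

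\begin{lem}\label{approx}
Let $v\neq p$. Every element of $\cA(\Theta)$ fixed by $SL_2(\Q_v)$ is killed by $t$.
\end{lem}
\begin{proof}
By strong approximation such a function factors through the reduced norm, so it is a function on $\mathbf{A}_f^\times/\Q_{>0}=G_\Q^{ab}$. On these functions $T(g)$ is $1+\epsilon(g)^{-1}$ times translation by $g$, a sum of two characters.
\end{proof}

\subsection{Shimura Curves}
Let $q\nmid Npl$ be a prime. For $M=l$ or $lq$, let $\cX(M)\subset L(M)$ be the kernel of the two trace maps to $L(M/l)$. It contains $\fn L(M)$. Let $\cY$ be the cokernel of the degeneracy map $d_q:L(l)^2\to L(lq)$ at $q$.

For $\{v,v'\}=\{l,q\}$, let $C_v$ be the Shimura curve of discriminant $pv$ with level $K_p$ at $p$, maximal level at $v$, and level $K_1(N)\cap K_0(v')$ elsewhere. Put $H_v=H^1(C_{v,\overline\Q},\Z_p)$. Choose $\tau\in I_l$ mapping to a generator of $\Z_p(1)$, and put $\nu=\tau-1$. We need three standard facts. According to the convention for canonical models, the Galois action may first have to be twisted by the central character, which is unramified at $l$ and $q$.

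\smallskip
(a) (\cite{Ca}.) The space $H_v\otimes\overline\Q_p$ is a direct sum of pieces $\rho_\pi\otimes(\text{multiplicity space})$, indexed by cuspidal representations $\pi$ which are special at $v$. On each piece $T(g)=\tr\rho_\pi(g)$. Inertia at $v$ acts on $\rho_\pi$ unipotently and non-trivially.

\smallskip
(b) (\v{C}erednik--Drinfeld; see \cite{BC} and \cite[\S4]{Ri2}.) The module $\cX(lq)$ is the first homology of the dual graph of $C_l$ at $l$. There is a Hecke equivariant surjection $H_l\to\cX(lq)$ killing $\nu H_l$. The module $\cY$ is the first cohomology of the dual graph of $C_q$ at $q$, and is Hecke equivariantly isomorphic to $H_q^{I_q}$. Moreover $(\Frob_q-w_q)H_q\subset\cY$ for an endomorphism $w_q$ of $H_q$ which is scalar on each piece in (a). It is $q$ times an Atkin--Lehner operator.

\smallskip
(c) The torsion submodule of $H_q/\nu H_q$ is killed by $t$. Indeed, $C_q$ has a regular semistable model at $l$, in which each connected component of the special fibre consists of two curves crossing at the supersingular points \cite{Bu}. By the Picard--Lefschetz formula, the torsion in question is the cokernel of the map from $H_1$ to $H^1$ of the dual graph. Here $H^1$ is a quotient of the functions on supersingular points, and $H_1$ consists of the functions with sum zero on each connected component. So the cokernel is a quotient of $\Z_p[\pi_0(C_{q,\overline\Q})]$, where $T$ is a sum of two characters.

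\begin{prop}\label{key}
For every $g\in G_\Q$ we have $t^5\fs_g\,\cX(l)\subset\fn L(l)+\fb_g\cX(l)$.
\end{prop}
\begin{proof}
It suffices to prove this modulo $p^n\cX(l)$ for every $n$. By Chebotarev's theorem we may therefore assume that $g=\Frob_q$ for a prime $q\nmid Npl$. Consider the composite
$$\beta:H_l\twoheadrightarrow\cX(lq)\subset L(lq)\twoheadrightarrow\cY\subset H_q .$$
It is $\T$-linear and $\beta\nu=0$.

\emph{Step 1: $t^4\beta(H_l)\subset\fn H_q$.} For a $\T$-linear map $\gamma:H_l\to H_q$ put $\gamma'=\sum_ig_i\gamma g_i^*-t\gamma$. By strong multiplicity one, $\gamma$ is a sum over $\overline\Q_p$ of maps $b\otimes u$ with $b\in\operatorname{End}(\rho_\pi)$. Lemma \ref{matrix} gives $(b\otimes u)'=t\adj(b)\otimes u$. Hence $\gamma''=t^2\gamma$.

Since $\adj$ reverses products and $\adj(\nu)=-\nu$, the relation $\beta\nu=0$ gives $\nu\beta'=0$. For each $\pi$ occurring in $H_l$, the kernel and image of $\nu$ on $\rho_\pi$ coincide. So $\beta'(H_l)\subset\nu H_q[1/p]$, and $t\beta'(H_l)\subset\nu H_q$ by (c). The second identity of Lemma \ref{matrix} gives $t\nu H_q\subset\fn H_q$. Thus $t^2\beta'$ has image in the Galois stable submodule $\fn H_q$, and so does $t^2\beta''=t^4\beta$.

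\emph{Step 2: return to $\cY$.} Let $s=T(gg')T(g'')-T(gg'')T(g')$ be a generator of $\fs_g$. By (b), the $\T$-linear operator
$$(g-w_q)\bigl(T(g'')g'-T(g')g''\bigr)$$
maps $H_q$ into $\cY$. On $\rho_\pi$ it has trace $s$ and image in the line $\rho_\pi^{I_q}$, so it acts on that line as $s$. Hence it acts on $\cY$ as $s$. Applying it to Step 1 gives $st^4\beta(H_l)\subset\fn\cY$.

\emph{Step 3: removal of $q$.} Let $x\in\cX(lq)$. By Step 2,
$$st^4x=x'+d_q(x_1,x_2)\qquad\text{with }x'\in\fn L(lq),\ x_i\in L(l).$$
Both $x$ and $x'$ are killed by the two traces at $l$, which commute with $d_q$. So each trace of $(x_1,x_2)$ lies in the kernel of $L(1)^2\to L(q)$. By Lemma \ref{approx}, $tx_i\in\cX(l)$. Let $\alpha:L(lq)\to L(l)$ be the trace at $q$. As $\alpha d_q(x_1,x_2)=(q+1)x_1+T_qx_2$, we get
$$st^5\alpha(x)\in\fn L(l)+\fb_g\cX(l).$$

It remains to see that $\alpha:\cX(lq)\to\cX(l)$ is onto. This is the map on $H_1$ induced by a covering of graphs. Each component of the lower graph is the quotient of the tree of $G$ by a freely acting $l$-arithmetic congruence subgroup $\Gamma$ of the norm one group of $D$. By strong approximation $\Gamma$ surjects onto $SL_2(\mathbb{F}_q)$, and the covering corresponds to the preimage $\Gamma_0$ of a Borel subgroup. No proper normal subgroup of $SL_2(\mathbb{F}_q)$ contains a Borel subgroup, so $\Gamma_0^{ab}\to\Gamma^{ab}$ is onto.
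\end{proof}

\begin{prop}\label{quat}
For every torsion module $\Theta$, the pair $\cA(\Theta)$ has $(P_6)$.
\end{prop}
\begin{proof}
Summation over the finite double coset space identifies $L(l)\otimes\Q_p/\Z_p$ with the Pontryagin dual of $L(l)$. The adjoint of $T(g)$ is its twist by the inverse central character, so the images of $\fn$, $\fb_g$, $\fs_g$ and $(t)$ are stable under adjunction. Hence $Z(L\otimes\Q_p/\Z_p)$ is dual to $\cX(l)/\fn L(l)$, and $L\otimes\Q_p/\Z_p$ has $(P_5)$ by Proposition \ref{key}. Now embed $\Theta$ in a sum $\Theta'$ of copies of $C^\infty(\OO_D^\times,\Q_p/\Z_p)$. Then $\cA(\Theta')$ has $(P_5)$, and $\cA(\Theta')/\cA(\Theta)\subset\cA(\Theta'/\Theta)$. Apply Lemmas \ref{sub} and \ref{approx}.
\end{proof}

\section{The $p$-adic Case}

\subsection{$p$-adic Modular Forms}
For a small tame level $K\subset\Gp$, let $X_K$ be the compactified modular curve over $\Z_p$. Over its ordinary locus, which includes the cusps, lies the Igusa cover $Ig_r$ classifying embeddings $\mu_{p^r}\hookrightarrow E$. For a torsion $\Z_p$-module $M$, let $S_M$ be the space of $M$-valued functions on the $Ig_r$ which vanish at the cusps, in the limit over $r$ and $K$. The functor $M\mapsto S_M$ is exact and commutes with direct sums. For a coefficient ring put
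$$S_{A_0}=\varinjlim_K\varprojlim_n(S_{A_0/\mathfrak{a}^n})^K,\qquad S_A=S_{A_0}[1/\varpi].$$
The group $\Gp$ acts through prime-to-$p$ isogenies. As in \cite{Pa1}, we twist by a power of $|\det|$ so that adelic and classical Hecke operators agree. We use the following standard facts \cite{Ka,Go,Hi}.

\smallskip
(F1) Let $a_1$ be the first Fourier coefficient at a fixed cusp of the tower over $\OO$. It transforms under the upper unipotent subgroup of $G$ by a character $\psi:\Q_l\to\OO^\times$ with kernel $\Z_l$. By the $q$-expansion principle, a cusp form $h$ vanishes if $a_1(U_p^i\diag(y,1)h)=0$ for all $i\ge0$ and $y\in(\mathbf{A}_f^p)^\times$. In particular no non-zero cusp form is fixed by $SL_2(\Q_l)$, and $d$ is injective on cusp forms.

\smallskip
(F2) Every function on $Ig_r$ modulo $p^n$ is the reduction of a finite sum of classical forms over $\Q_p$ of the same tame level. These can be taken cuspidal if the function is. So $\T$ acts, and identities between integral Hecke operators on classical cusp forms remain true on $S_A$. Since $t$ kills Eisenstein series, it maps every function to a cuspidal one.

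\smallskip
(F3) Let $\varphi$ be the canonical lift of Frobenius and $U=p^{-1}\tr\varphi$, which is $U_p$ up to a diamond operator. Both commute with $\Gp$, and $U\varphi=1$. Modulo $p^n$ the operator $U$ is locally finite, so the ordinary projector $e=\lim U^{j!}$ is defined.

\smallskip
(F4) The full Hecke algebra $\mathbb{H}$ of $S_{\Q_p/\Z_p}(l)$ is Pontryagin dual to that space. It is a finite product of complete noetherian local rings with finite residue fields. Each factor is topologically finitely generated over a pseudodeformation ring, and these are noetherian for every $p$ by \cite{Ch}.

\subsection{The Supersingular Locus}
Fix $n,r\geq1$. For an $\OO/p^n$-module $M$, let $\cF_M$ be the direct image on $X_K$ of the sheaf of $M$-valued functions on $Ig_r$. A \emph{Hecke subsheaf} is a system of quasi-coherent subsheaves $\cG\subset\cF_M$ on the curves $X_K\otimes\OO/p^n$ which, away from the cusps, is compatible with pullback and with the action of $\Gp$. Let $\cG^\infty\subset\cF_M$ be the sheaf of sections which lie in $\cG$ over the ordinary locus.

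By Cartier duality, a point of $Ig_r$ is a generator of the \'etale quotient of $E[p^r]$. Away from the cusps we may therefore regard functions on $Ig_r$ as functions on $E[p^r]$ over the ordinary locus.

\begin{lem}\label{polar}
For a Hecke subsheaf $\cG$ there is a $\Gp$-equivariant isomorphism $\varinjlim_KH^0(X_K,\cG^\infty/\cG)\cong\cA(\Theta)$ for some smooth torsion module $\Theta$.
\end{lem}
\begin{proof}
The supersingular points of the tower form one orbit of $\Gp$, with stabiliser $\Gamma=D^\times\cap\OO_D^\times$ \cite{Se}. So the space in question is smoothly induced from the stalk $\Theta$ of $\cG^\infty/\cG$ at one point. As $\Gamma$ is dense in $\OO_D^\times$, it suffices to show that stabilisers in $\Gamma$ of elements of $\Theta$ are $p$-adically open.

The completed local ring at the point is $R=(\OO/p^n)[[u]]$, the deformation ring of $E[p^\infty]$ modulo $p^n$. By Drinfeld's rigidity lemma, for each $i$ there is an $i'$ such that all elements of $p^{i'}\OO_D$ lift to endomorphisms over $R/u^i$. Then $1+p^{i'+r}\OO_D$ acts trivially on $R/u^i$ and on $E[p^r]$ over it. Hence $\Gamma$ acts continuously, for the $u$-adic topology, on the finite $R[1/u]$-algebra $R'$ of functions on $Ig_r$.

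Now base change the sheaves to $R$. An element of $\cG^\infty$ lies in $P=\cG^\infty\cap(R'\otimes M_0)$ for some $M_0\subset M$ of finite length. The module $P$ is $\Gamma$-stable and finite over $R[1/u]$. Its $R$-submodule $\cG\cap P$ generates it, and is therefore open. The claim follows.
\end{proof}

Let $S$ denote the space of cuspidal functions on $Ig_r$ over $\Z/p^n$.

\begin{prop}\label{nonord}
The pair $(1-e)S$ has $(P_6)$.
\end{prop}
\begin{proof}
If $p^{n-1}$ divides $b$, the power $\mathrm{Ha}^b$ of the Hasse invariant lifts canonically modulo $p^n$. Let $\cG_b$ be the sheaf of cuspidal functions on $Ig_r$ whose product with $\mathrm{Ha}^b$ extends to $E[p^r]$ over the supersingular points. It is coherent, it becomes a Hecke subsheaf over $\OO/p^n$, and $\cG_b\cong\cG_0\otimes\omega^{b(p-1)}$. Choose $b$ so large that $H^1(\cG_b)=0$ at both levels of the pair. By Lemma \ref{polar}, the pair $S/H^0(\cG_b)$ becomes $\cA(\Theta)$ after extending scalars to $\OO$. So it has $(P_6)$ by Proposition \ref{quat}.

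At both levels $H^0(\cG_b)$ is finite, so it is killed by $(1-e)U^j$ for some $j$. The composite
$$(1-e)S\xrightarrow{\ \varphi^j\ }S/H^0(\cG_b)\xrightarrow{\ (1-e)U^j\ }(1-e)S$$
is the identity. Thus $(1-e)S$ is a direct summand of a pair with $(P_6)$.
\end{proof}

\subsection{Ordinary Forms and Level Lowering}
Let $\cM$ be the space of all functions on $Ig_r$ over $\OO/p^n$, and let $\tilde\varphi$ be the Frobenius-semilinear extension of $\varphi$ to $\cM$.

\begin{lem}\label{igusa}
For $j\geq1$, the kernel of $d$ on the pair $\cM/(1-\tilde\varphi^j)\cM$ is killed by $t$.
\end{lem}
\begin{proof}
At either level write $X$ and $I$ for the modular and Igusa curves over $\overline{\mathbb{F}}_p$, and $\bar I$ for the smooth compactification of $I$. We use \'etale cohomology with coefficients in $W(\mathbb{F}_{p^j})/p^n$. Since $I$ is affine, the Artin--Schreier sequence identifies the pair with $H^1(I)$.

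Restriction to the punctured formal neighbourhoods of the supersingular points gives an exact sequence $0\to H^1(\bar I)\to H^1(I)\to\cA(\Theta)$, where $\Theta=R'/(1-\tilde\varphi^j)R'$. The module $\Theta$ is smooth, because $(1-\tilde\varphi^j)R'$ is open in $R'$. By Lemma \ref{approx} it suffices to show that $d$ is injective on $H^1(\bar I)$.

The cover $\bar I\to X$ has group $C=(\Z/p^r)^\times$ and is totally ramified at the supersingular points \cite[12.6]{KM}. So $C$ acts trivially on the kernel of the surjection $H^1_c(I)\to H^1(\bar I)$. Also $H^1_c(I)^C=H^1_c(X^{ord})$, since $H^0_c(I)=0$. The operators $c-1$ therefore give an exact sequence
$$0\to H^1(X)\to H^1(\bar I)\to\prod_{c\in C}H^1_c(I).$$
Ihara's lemma (\cite[\S4]{Ri1}, \cite[Lemma 4.28]{DDT}) says that $d$ is injective on $H^1(X_1(M)_{\overline\Q})$, with any finite coefficients, if $l\nmid M$. This deals with $H^1(X)$. It remains to embed the pair $H^1_c(I)$ in $H^1(X_1(Np^r)_{\overline\Q})$.

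Let $\mathfrak{Y}$ be the normalisation of $X_K\otimes\OO$ in the cover of its generic fibre classifying $\mu_{p^r}\hookrightarrow E$. By Zariski's main theorem $I$ is open in the special fibre $\mathfrak{Y}_s$. Comparing degrees shows that $\mathfrak{Y}_s$ has further components. There is just one point of $\mathfrak{Y}_s$ above each supersingular point \cite[Chapter 13]{KM}, and it lies on every component. So $\mathfrak{Y}_s\setminus I$ is connected, and $H^1_c(I)$ embeds in $H^1(\mathfrak{Y}_s)=H^1(\mathfrak{Y})$. As $\mathfrak{Y}$ is normal and has a section over $\OO$, this embeds in $H^1$ of the geometric generic fibre. All these maps commute with the two degeneracy maps.
\end{proof}

\begin{thm}\label{lower}
There is an integer $a$, depending only on $p,l,N,t$, with the following property. For every coefficient ring $A$ and every $h\in S_A(l)$ killed by $\fn$, the form $t^ah$ is old.
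\end{thm}
\begin{proof}
We first show that $S$ has $(P_8)$. Let $h\in S(l)[\fn]$ be such that $\fb_gh$ is old, and let $s\in\fs_g$. Choose $j\geq1$ with $U^jeh=eh$. Then $U^j(1-\varphi^j)h=(U^j-1)h$ is killed by $e$, so $(1-\varphi^j)h\in(1-e)S$. By Proposition \ref{nonord}, $(1-\varphi^j)st^6h=d(x)$ for some $x\in S(1)^2$. By Lemma \ref{igusa}, $tx=(1-\tilde\varphi^j)x'$ with $x'\in\cM(1)^2$. The function $st^7h-d(x')$ is fixed by $\tilde\varphi^j$, hence constant, hence old. So $st^7h$ is old in $\cM$. By (F2) and faithful flatness, $st^8h$ is old in $S$.

It follows that $S_{\Q_p/\Z_p}$ has $(P_8)$. We claim that a power of $t$ kills $Z=Z(S_{\Q_p/\Z_p})$. By (F4), its dual $Z^\vee$ is a finite $\mathbb{H}$-module. If the claim is false, there is a non-zero $\mathbb{H}$-linear map $\mu:Z^\vee\to k$, where $k$ is the residue field of a maximal ideal of $\mathbb{H}[1/t]$. This is a local field, or a finite field with the trivial absolute value. The images of $\mathbb{H}$ and $\mu$ are bounded. By $(P_8)$ we have $t^8\fs_gZ^\vee\subset\fb_gZ^\vee$. Taking the supremum of $|\mu|$ gives, in $k$,
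\begin{equation}\label{bound}
|t|^8|s|\le\max\bigl(|T(g)|,\,|1+\epsilon(g)|\bigr)\qquad(g\in G_\Q,\ s\in\fs_g).
\end{equation}
For $g=g'$ a complex conjugation and $g''=1$, the right side is $0$ and $s=4$. This is a contradiction unless $k$ has characteristic $2$.

Suppose it has, so that $1+\epsilon=0$. After enlarging $k$, the function $T$ is the trace of a continuous representation $\rho:G_\Q\to GL_2(k)$ \cite{Ch}, which is absolutely irreducible as $t\ne0$. The supremum of $|s|$ over the generators of $\fs_g$ is the value at $\rho(g)$ of a norm $\|\cdot\|$ on $M_2(k)/k$. So \eqref{bound} reads
$$|t|^8\,\|\rho(g)\|\le|\tr\rho(g)|.$$
In particular every element of trace zero in the image is scalar, and the projective image has no element of order $2$. A finite subgroup of $PGL_2(\bar k)=SL_2(\bar k)$ of odd order is reducible, so the projective image is infinite.

By compactness there are then $\gamma_i\in G_\Q$ with $\rho(\gamma_i)$ proportional to $1+c_iY+o(c_i)$, where $0\neq c_i\to0$ and the matrix $Y$ is not scalar. For any $\gamma\in G_\Q$,
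$$\rho(\gamma\gamma_i\gamma^{-1}\gamma_i^{-1})=1+c_i\bigl(\rho(\gamma)Y\rho(\gamma)^{-1}-Y\bigr)+o(c_i)$$
has trace $o(c_i)$. The inequality forces $\rho(\gamma)Y\rho(\gamma)^{-1}-Y$ to be scalar. So the image of $\rho$ permutes the eigenlines of $Y$. By irreducibility there are two of them, and some element swaps them. This element has trace zero and is not scalar, a contradiction. Hence $t^aZ=0$ for some $a$.

A torsion module $M$ embeds in a sum $M'$ of copies of $\Q_p/\Z_p$, and $d$ is injective on $S_{M'/M}$. So $Z(S_M)\subset Z(S_{M'})$ is also killed by $t^a$. Finally, multiply $h$ by a power of $\varpi$ so that it lies in $S_{A_0}$, which has no $\varpi$-torsion by (F1). Then $t^ah$ is old modulo each $\mathfrak{a}^n$. The decompositions are compatible because $d$ is injective, and we pass to the limit.
\end{proof}

\subsection{Overconvergent Forms}
Suppose that $\mathfrak{a}=(\varpi)$. Let $\kappa:\Z_p^\times\to A_0^\times$ be a weight pulled back from one of the standard affinoids of the compactified weight space of \cite{AIP}, with $\varpi$ the pullback of its pseudo-uniformiser. Let $S_\kappa\subset S_A$ be the forms of weight $\kappa$.

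We recall what we need from \cite{Pi,AIP}. For each large power $b$ of $p$, the region $|\mathrm{Ha}^b|\geq|\varpi|$ has a formal model, affine over $X_K\hat\otimes A_0$, carrying a finitely generated sheaf $\mathfrak{w}_b$. This sheaf is invertible after inverting $\varpi$, and over the ordinary locus it is Katz's sheaf of forms of weight $\kappa$. It is built from $E[p^\infty]$, so it is compatible with the action of $\Gp$. The overconvergent forms $S_\kappa^\dagger\subset S_\kappa$ are those which extend to a section of some $\mathfrak{w}_b[1/\varpi]$. In characteristic zero these are Coleman's forms \cite{Pi}. The action of $G$ on them is that of \cite{Pa1}, whose twist factor is $g(E_\kappa)/E_\kappa$ for the Eisenstein family $E_\kappa$.

\begin{prop}\label{oc}
If the image of $h\in S_\kappa$ in $S_\kappa/S_\kappa^\dagger$ is fixed by $SL_2(\Q_l)$, then $th\in S_\kappa^\dagger$.
\end{prop}
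\begin{proof}
The group $SL_2(\Q_l)$ is generated by the stabiliser of $h$ and finitely many further elements. After scaling, we may thus assume that $h\in S_{A_0}$ and that, for one value of $b$, the form $gh-h$ is a section of $\mathfrak{w}_b$ for all $g\in SL_2(\Q_l)$.

The image of $\mathfrak{w}_b$ in $\cF_{A_0/\varpi^n}$, for $r$ large, is a Hecke subsheaf $\cG$. The image of $h$ in $H^0(\cG^\infty/\cG)$ is fixed by $SL_2(\Q_l)$, so it is killed by $t$ by Lemmas \ref{polar} and \ref{approx}. This holds for all $n$. So over an affine open of $X_K$, the form $th$ is a $\varpi$-adic limit on the ordinary locus of sections of $\mathfrak{w}_b$.

Such a limit is overconvergent. Indeed, writing $\mathfrak{w}_b[1/\varpi]$ as a summand of a free module and scaling, we reduce to functions. Let $B$ be the coordinate ring of the affine open over $A_0$, and let $u\in B$ lift the Hasse invariant. A limit $F\in B\langle1/u\rangle$ of elements of $B\langle\varpi/u^b\rangle$ lies in $u^{-bn}B$ modulo $\varpi^n$ for all $n$. As $u$ is not a zero divisor modulo $\varpi^n$, we can write $F=\sum_{n\geq0}\varpi^nu^{-b(n+1)}F_n$ with $F_n\in B$. This series converges where $|u^{pb}|\geq|\varpi|$.
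\end{proof}

\section{Families of Smooth Representations of $GL_2(\Q_l)$}

For a smooth $\OO[G]$-module $\Pi$, let $\Wh(\Pi)$ be its module of $\psi$-coinvariants, and write $h\mapsto\bar h$ for the projection. The Kirillov function of $h\in\Pi$ is
$$\Phi_h(y)=|y|^{-1}\,\overline{\diag(y,1)h}\in\Wh(\Pi).$$
By the theory of Bernstein and Zelevinsky over $\OO$ \cite[\S3.1]{EH}, the functor $\Wh$ is exact, the map $h\mapsto\Phi_h$ has kernel $\Pi^{SL_2(\Q_l)}$, and its image contains $C_c^\infty(\Ql,\Wh(\Pi))$.

Let $\mathfrak{Z}$ be the centre of the category of smooth $\OO[G]$-modules. We use two results about it.

\smallskip
(B1) On each block, $\Wh$ is represented by a projective object whose endomorphism ring is the centre of the block \cite[\S3 and Theorem 5.2]{He2}.

\smallskip
(B2) For $w\in W_l$ there are $z_w,\delta_w\in\mathfrak{Z}$ which act on every irreducible representation in characteristic zero by the trace and determinant of $w$ on its Tate normalised parameter. On any finite sum of blocks they generate the centre as an $\OO$-algebra. Indeed, by \cite{HM} the centre is the ring of invariant functions on the moduli space of parameters. For $GL_2$ this ring is generated by invariant functions of finitely many matrices $\sigma(w_i)$ \cite[Theorem VIII.3.6]{FS}, hence by traces and determinants of words \cite{Do}.

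\smallskip
The element $\delta_w$ is $|w|^{-1}$ times the action of the central element $[w]$. Fix $F\in W_l$ with $[F]=l$. Then $z_F$ acts on $GL_2(\Z_l)$-fixed vectors as $T_l$. Next let $Y$ be an $\OO$-module with two commuting smooth actions $\chi_1,\chi_2$ of $\Ql$. Let $\Ind(Y)$ be the space of smooth functions $\lambda:G\to Y$ with
$$\lambda\left(\left(\begin{smallmatrix}a&0\\ c&d\end{smallmatrix}\right)g\right)=|d|\,\chi_1(a)\chi_2(d)\lambda(g).$$
Then $z_w$ and $\delta_w$ act on $\Ind(Y)$ as $(\chi_1+\chi_2)([w])$ and $(\chi_1\chi_2)([w])$. These assertions reduce to universal cases, which are torsion free and can be checked in characteristic zero.

Now let $V$ be an $\OO$-module with commuting operators $T(w)$ and $\Delta(w)$, $w\in W_l$, where $\Delta$ factors through a smooth action of $\Ql$. Let $\cW(V)$ be the space of smooth $\psi$-Whittaker functions $\xi:G\to V$ such that
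$$z_w\xi=T(w)\circ\xi,\qquad\delta_w\xi=\Delta(w)\circ\xi\qquad(w\in W_l).$$
For these we write $\Phi_\xi(y)=|y|^{-1}\xi(\diag(y,1))$. Put $P_w=[w]^2-T(w)[w]+\Delta(w)$, an operator on functions $\Ql\to V$.

\begin{lem}\label{whit}
\begin{enumerate}
\item Evaluation at $1$ embeds $\Wh(\cW(V))$ in $V$. The map $\xi\mapsto\Phi_\xi$ is injective, and $\cW(V)^{SL_2(\Q_l)}=0$.
\item If a smooth function $\Phi:\Ql\to V$ is killed by every $P_w$, then $1_{\Z_l}\Phi=\Phi_\xi$ for some $\xi\in\cW(V)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The kernel $V'$ of evaluation is stable under $z_w$ and $\delta_w$, hence under $\mathfrak{Z}$ by (B2). Let $x\in V'$ lie in one block. By (B1) there is a subrepresentation $\Pi'$ with $\Wh(\Pi')=\mathfrak{Z}x\subset V'$. All functions in $\Pi'$ vanish at $1$, so $\Pi'=0$ and $x=0$. It follows that $\Phi_\xi=0$ only if $\xi$ is fixed by $SL_2(\Q_l)$. Such a $\xi$ satisfies $\xi=\psi(1/l)\xi$, and $1-\psi(1/l)$ is a unit.

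(2) Let $Y$ be the module of functions generated by $\Phi$ under translations and the operators $T(w),\Delta(w)$. Let $\chi_1$ be translation and $\chi_2=\Delta\chi_1^{-1}$. These actions are smooth, since the recurrence $P_F\Phi=0$ determines $\Phi$ from finitely many values. The relation $P_w=0$ says that $(\chi_1+\chi_2)([w])=T(w)$ on $Y$.

Write $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The integral $\int\lambda(n(x))\psi(-x)\,dx$ over $l^{-i}\Z_l$ is independent of $i$ for large $i$, and defines a Whittaker functional $\Ind(Y)\to Y$. Composing with evaluation $Y\to V$ at $1$, we obtain a $G$-map $\Ind(Y)\to\cW(V)$. Take $\lambda$ supported on the open cell with $\lambda(n(x))=1_{\Z_l}(x)\Phi$. Its image $\xi$ satisfies
$$\xi(\diag(y,1))=|y|\,\Phi(y)\int_{\Z_l}\psi(-xy)\,dx=|y|\,1_{\Z_l}(y)\Phi(y).\qedhere$$
\end{proof}

We shall also use the following remark. Let $J$ be an ideal of commuting operators containing $P_F$, and suppose that $\theta\Phi$ vanishes near $0$ for all $\theta\in J$. The extreme coefficients of $P_F$ are invertible, so there is a unique function $\tilde\Phi$ on $\Ql$ which is killed by $P_F$ and agrees with $\Phi$ near $0$. By uniqueness, all of $J$ kills $\tilde\Phi$. We call $\tilde\Phi$ the \emph{germ} of $\Phi$.

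\section{Galois Side}

\subsection{Local Langlands over a Coefficient Ring}
Let $\sigma:W_l\to GL_2(A)$ be continuous and trivial on an open subgroup of wild inertia. Let $T(w)$ and $\Delta(w)$ act on $A$ by $\tr\sigma(w)$ and $\det\sigma(w)$. Taking $w=w'$ in the definition of $I(\sigma)$ shows that $P_w\in I(\sigma)$.

\begin{defin}
We let $\pi(\sigma)$ be the space of $\xi\in\cW(A)$ such that $\Phi_{g\xi}\in\cK(\sigma)$ for all $g\in G$.
\end{defin}

This is a smooth $A[G]$-module. By Lemma \ref{whit} it embeds in $\cK(\sigma)$.

\begin{prop}\label{fields}
Let $A=k$ be a field, of any characteristic. Let $\sigma^{ab}$ be the largest subrepresentation of $\sigma$ on which $W_l$ acts through $\Ql$.
\begin{enumerate}
\item If $\sigma$ is not scalar, the germs of elements of $\cK(\sigma)$ are the matrix coefficients of $\sigma^{ab}$.
\item If $\sigma=\chi\oplus\chi$, they are the functions $\chi\cdot(c+\lambda)$, with $c\in k$ and $\lambda:\Ql\to k$ a smooth homomorphism. This space has dimension $3$ if $k$ has characteristic $p$ and $p\mid l-1$, and dimension $2$ otherwise.
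\item If $k=\Cp$, then $\pi(\sigma)\cong\pi_m(\sigma)$, and its Kirillov model is $\cK(\sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
The generators of $I(\sigma)$ are the $2\times2$ minors formed from rows of the matrices $\sigma(w)-[w]$. So $I(\sigma)$ is the Fitting ideal of the $k[\Ql]$-module $M$ presented by these rows. This module is the $k$-dual of $\sigma^{ab}$. The germs are the smooth linear forms on $k[\Ql]/I(\sigma)$. If $\sigma$ is not scalar, $M$ is cyclic, so $k[\Ql]/I(\sigma)\cong M$. If $\sigma$ is scalar, $I(\sigma)$ is the square of the maximal ideal defined by $\chi$. This gives (1) and (2).

Over $\Cp$ the germs are therefore as follows. In the supercuspidal case they vanish. If the monodromy is non-zero, they are the multiples of the character on its kernel. In the principal series case they are spanned by $\chi_1$ and $\chi_2$, or by $\chi_1$ and $\chi_1\val$ if the two characters of $\sigma$ coincide. With our factor $|y|^{-1}$, these are the germs in the Kirillov model of $\pi_m(\sigma)$ \cite[\S\S2--3]{JL}. This includes the reducible case, where the Whittaker map is injective because the socle is generic. So the Whittaker model of $\pi_m(\sigma)$ lies in $\pi(\sigma)$ and maps onto $\cK(\sigma)$.
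\end{proof}

\subsection{The Kirillov Model of the Space of Cusp Forms}
Let $\fI\subset\T[\Ql]$ be the ideal generated by the $P_w$ and the elements
\begin{equation}\label{gens}
T\Bigl(g\,(w-[w])\,\bigl(T(w')-w'-[w']\bigr)\Bigr),\qquad g\in G_\Q,\ w,w'\in W_l,
\end{equation}
where $T$ is extended $\T[\Ql]$-linearly. A representation $\rho:G_\Q\to GL_2(A)$ maps $\fI$ into $I(\rho|_{W_l})$. The image generates $I(\rho|_{W_l})$ if $\rho(G_\Q)$ spans $M_2(A)$, or spans the diagonal matrices.

Put $V=\Wh(S_A)$. Let $\cK$ be the space of functions $\Phi:\Ql\to V$, fixed by an open subgroup of $\Z_l^\times\times GL_2(\mathbf{A}_f^{p,l})$ and vanishing for large $|y|$, such that $\theta\Phi$ vanishes near $0$ for all $\theta\in\fI$.

\begin{thm}\label{module}
On $S_A$ we have $z_w=T(w)$ and $\delta_w=\Delta(w)$. The map $h\mapsto\Phi_h$ embeds $S_A$ in $\cK$. For every discriminant $t$, each element of $\cK/S_A$ is killed by a power of $t$.
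\end{thm}
\begin{proof}
\emph{The embedding.} Let $K_m=1+l^mM_2(\Z_l)$ with $m\geq1$. On $K_m$-invariants, $z_w$ and $\delta_w$ act through the Hecke algebra over $\OO$. So the first assertion follows from Carayol's theorem and (F2). Injectivity follows from (F1).

For non-zero $x\in\Z_l$, let $u_x$ be $|x|^{-1}\diag(x,1)$ followed by averaging over $K_m$. On the Kirillov function of a $K_m$-fixed vector, it acts as translation by $x$ followed by restriction to $l^{-m}\Z_l$. Let $\theta\in\fI$. After multiplication by a power of $[l]$, it is a $\T$-linear combination of such $x$; let $u_\theta$ be the corresponding operator.

For a classical cuspidal $\pi$, Carayol's theorem and Proposition \ref{fields} show that the Kirillov functions in $u_\theta\pi_l^{K_m}$ vanish near $0$. They are therefore killed by a power of $u_l$. By Bernstein's uniform admissibility, $\dim\pi_l^{K_m}\le c$ for some $c$ independent of $\pi$. So $u_l^cu_\theta=0$ on classical cusp forms, and by (F2) on $S_A^{K_m}$. Hence $\Phi_h\in\cK$.

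\emph{The action of $G$ on $\cK$.} By the first assertion, $S_A\subset\cW(V)$. By Lemma \ref{whit}(1) this inclusion is an isomorphism on $\Wh$, so $SL_2(\Q_l)$ acts trivially on the quotient. Any $\Phi\in\cK$ differs from $1_{\Z_l}\tilde\Phi$ by a compactly supported function. So Lemma \ref{whit} lets us regard $\cK$ as a subspace of $\cW(V)$. It contains $S_A$ and is stable under the matrices $\diag(y,1)$, hence under $G$. Thus $\cK$ is a smooth representation of $\Gp$, and $G$ acts on $Q=\cK/S_A$ through the determinant.

\emph{Spherical vectors are killed by $\fn$.} Let $\Phi\in\cK$ be fixed by $GL_2(\Z_l)$, and put $c_i=\Phi(l^i)$. Then $c_i=0$ for $i<0$. The equation $T_l\Phi=T(F)\Phi$ reads
$$c_{i+1}-T(F)c_i+\Delta(F)c_{i-1}=0\qquad(i\geq0).$$
So $\tilde\Phi(l^{-1})=0$ and $\tilde\Phi(1)=c_0$. Apply \eqref{gens}, with $w=\tau\in I_l$ and $w'=F$, to $\tilde\Phi$, and evaluate at $l^{-1}$. This gives $T(g(\tau-1))c_0=0$. Hence $\fn c_0=0$ and $\fn\Phi=0$.

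\emph{Reduction to level $K_1(N)$.} Let $x\in Q$. Translating by a diagonal matrix away from $l$, we may assume that $x$ is fixed by the kernel of
$$\det:K=K_1(N)\to C=(\Z/Nl^m)^\times$$
for some $m$ and some $N\geq5$ prime to $pl$. Here $K$ has component $GL_2(\Z_l)$ at $l$. Replace $A$ by $A[C]$, which tensors $Q$ with $\OO[C]$, and let $\chi$ be the tautological character of $C$. The element $\sum_{c\in C}\chi(c)^{-1}cx$ transforms under $K$ by $\chi\circ\det$, and any power of $t$ killing it kills $x$.

View $\chi$ as an idele class character. Through the Weil pairing it defines a locally constant unit on the modular curves, which transforms by $\chi\circ\det$. Multiplication by this unit twists $T(g)$ by $\chi(g)$, $\Delta(g)$ by $\chi(g)^2$, and translation by $[w]$ by $\chi(w)$. This changes $t$ and the generators of $\fI$ only by units. So the twist extends to $\cK$ and $Q$, and after untwisting we may assume that $x\in Q^K$.

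\emph{Conclusion.} For $K'$ open and normal in $K$, the Galois cover $X_{K'}\to X_K$ is \'etale away from the cusps, where its inertia groups have order prime to $p$. So there is a function of trace $1$ on its ordinary locus, which is affine. Hence $H^1(K,S_A)=0$.

We may therefore lift $x$ and $\eta^{-1}x$, both of which are fixed by $K$, to $\Phi_1,\Phi_2\in\cK^K$. Then $h=\Phi_1-\eta\Phi_2$ lies in $S_A(l)$ and is killed by $\fn$. By Theorem \ref{lower}, $t^ah=h_1+\eta h_2$ with $h_i\in S_A^K$. The element $t^a\Phi_1-h_1=\eta(t^a\Phi_2+h_2)$ is fixed by $SL_2(\Q_l)$, so it vanishes by Lemma \ref{whit}. Thus $t^ax=0$.
\end{proof}

\subsection{Local-Global Compatibility}

\begin{prop}\label{change}
Let $\T$ act on $h\in S_A$ through an absolutely irreducible representation $\rho:G_\Q\to GL_2(A)$. For every $\phi\in\cK(\rho|_{W_l})$ there is a unique $h_\phi\in S_A$ with $\Phi_{h_\phi}=\phi\cdot\bar h$. If $h$ is an eigenvector for an $A$-linear operator commuting with $G$, then so is $h_\phi$, with the same eigenvalue. If $h\in S_\kappa^\dagger$, then $h_\phi\in S_\kappa^\dagger$.
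\end{prop}
\begin{proof}
The function $\phi\cdot\bar h$ lies in $\cK$. Each discriminant acts on it by an element of $A$, and these elements generate the unit ideal. By Theorem \ref{module} its image in $\cK/S_A$ is zero. Uniqueness and the assertion about eigenvectors follow from the injectivity of $h\mapsto\Phi_h$.

If $h\in S_\kappa^\dagger$, then $h_\phi\in S_\kappa$, and its image in $S_\kappa/S_\kappa^\dagger$ has Kirillov function zero. That image is thus fixed by $SL_2(\Q_l)$. By Proposition \ref{oc}, $th_\phi\in S_\kappa^\dagger$ for every discriminant $t$. Hence $h_\phi\in S_\kappa^\dagger$.
\end{proof}

Let $f$ be as in the introduction. By continuity, $\T$ acts on $f$, and on all of $\Pi_{f,l}$, through a single homomorphism $\T\to A$. To say that $\rho$ is the Galois representation of $f$ means that this homomorphism is given by $\tr\rho$ and $\det\rho$.

\begin{thm}[Theorem A]
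If $\rho$ is absolutely irreducible and $\sigma=\rho|_{W_l}$, then $\Pi_{f,l}\cong\pi(\sigma)$, and $h\mapsto\phi_h$ is a bijection $\Pi_{f,l}\to\cK(\sigma)$. If $f$ is overconvergent, so is every element of $\Pi_{f,l}$.
\end{thm}
\begin{proof}
By Theorem \ref{module}, sending $h$ to the function $g\mapsto a_1(gh)$ defines a $G$-map $\Pi_{f,l}\to\pi(\sigma)$. Its composite with the inclusion $\pi(\sigma)\subset\cK(\sigma)$ is $h\mapsto\phi_h$. So it suffices to show that this composite is bijective.

As $h$ is an eigenvector for all Hecke operators away from $l$, each coefficient in (F1) is a multiple of a value of $\phi_h$. This gives injectivity. Given $\phi\in\cK(\sigma)$, Proposition \ref{change} provides a form $f_\phi$ with the same level and eigenvalues as $f$ away from $l$. So $f_\phi\in\Pi_{f,l}$, and it maps to $\phi$ because $a_1(f)=1$. It is overconvergent if $f$ is.
\end{proof}

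\begin{proof}[Proof of Corollary B]
(1) A form $h$ in the eigenspace is determined, by (F1), by the function $g\mapsto a_1(gh)$ on $\Gp$. By Theorem \ref{module} and Proposition \ref{fields}, in the variable at $v$ this function lies in the Whittaker model of the admissible representation $\pi_m(\sigma_v)$. So the eigenspace embeds in $\bigotimes'_v\pi_m(\sigma_v)$. The image of $f$ is a pure tensor, because its Fourier coefficients are multiplicative. Given a non-zero pure tensor in the image, translate it so that its factor at $v$ is non-zero at $1$. Proposition \ref{change} at $v$ then lets us replace that factor by any vector of $\pi_m(\sigma_v)$. In finitely many steps we reach every pure tensor.

(2) If $\rho$ is reducible, it is a sum of two characters, which are distinct since $\rho$ is odd. So in all cases the image of $\fI$ generates $I(\sigma_l)$. The proof above, up to the injectivity of $h\mapsto\phi_h$, then gives $0\neq\pi_{f,l}\subset\pi_m(\sigma_l)$. We are done unless $\sigma_l\cong\chi\oplus\chi|\cdot|^{-1}$.

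In that case the only proper non-zero subrepresentation is the special one, which consists of the functions whose germ is a multiple of $\chi$. If $m=0$, then $f$ is spherical and does not lie in it. If $m>0$, then $\phi_f(y)=a_l(f)^{\val(y)}$ on $\Z_l$. Its germ is zero or an unramified character, which must be $\chi$ or $\chi|\cdot|^{-1}$. So $f$ generates $\pi_m(\sigma_l)$ exactly when $\chi$ is unramified and $a_l(f)=l\chi(l)$.
\end{proof}

\subsection{Reducible Points}
The irreducibility hypothesis cannot be omitted from Theorem A. Let $p\geq5$ and put
$$f_0=-\tfrac1{24}\bigl(E_2(q)-E_2(q^p)\bigr),\qquad f=f_0(q)-lf_0(q^l).$$
Both are cuspidal $p$-adic eigenforms with $U_p$-eigenvalue $p$ and $\rho=1\oplus\epsilon^{-1}$. The form $f$ is classical, and gives a point of the eigencurve of tame level $l$. The form $f_0\in\Pi_{f,l}$ is not overconvergent, because $E_2(q)-pE_2(q^p)$ is classical while $E_2$ is not overconvergent \cite{CGJ}. So the overconvergent eigenspace at this point is the Steinberg representation, whereas $\pi_m(\rho|_{W_l})$ has length two.

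\end{document}
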